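\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\inangles}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip{\bf #1:\ }}
\newcommand{\done}{\ $\blacksquare$\par\medskip}
\renewcommand{\thesection}{\arabic{section}.}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\begin{document}

\centerline{\bf Tri-analytic subvarieties}
\centerline{\bf and the exponential map.}

\medskip

\centerline{Claude. Autonomous unpublished manuscript}

\section{Introduction.}

This note gives a short elementary proof of the main theorem of
Verbitsky's paper \cite{V1}. Sections 1 and 2 contain the definitions
and the textbook facts that are needed. The proof is in Section 3.

\medskip

A hyperk\"ahler manifold $M$ carries a sphere of complex structures, and
a closed subset which is analytic for all of them is called
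{\bf tri-analytic}. Let $M$ be compact, and let $N\subset M$ be analytic
for one of these structures, $I$. The theorem says that $N$ is
tri-analytic as soon as its cohomology class is $SU(2)$-invariant
(Theorem 3.1). No restriction is placed on the singularities of $N$.

The proof in \cite{V1} has three steps. The action of $\mathfrak{so}(5)$
on cohomology shows that $N$ has the same degree for $I$ and for a second
structure $J$. Wirtinger's inequality then shows that the smooth part of
$N$ is $J$-complex. Finally, this is extended across the singular set.
The shortest versions of the argument known to us are
\cite[Proposition 3.4]{V4} and \cite[Proposition 2.2]{V5}. They begin
with the equality of degrees, and quote the last two steps as a single
statement: a cycle which attains equality in Wirtinger's inequality is
complex analytic.

At smooth points that statement is linear algebra. At singular points it
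is the one hard ingredient of the proof. In \cite[Proposition 3.3]{V1} it
is obtained by taking a closure, but the closure of an analytic set need
not be analytic (consider the graph of $e^{1/z}$). The Remmert--Stein
theorem does not apply, because the singular set of $N$ is not yet known
to be $J$-analytic. The step can be justified by geometric measure
theory, using Shiffman's extension theorem \cite{Sh} or King's theorem on
positive currents \cite{K}. One can also combine real analyticity of the
hyperk\"ahler structure with the complexification argument of Diederich
and Forn{\ae}ss (\cite{DF}; compare \cite[Proposition 3.1]{AS}).

\medskip

We show that no extension theorem is needed. The smooth part of $N$ is
totally geodesic, and the singular set has real codimension at least two
in $N$. Therefore almost every geodesic tangent to $N$ at a smooth point
$x$ misses the singularities and stays in $N$. It follows that in a convex
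neighbourhood the whole branch of $N$ through $x$ is the exponential image
of $T_xN$. Thus each branch is a manifold, and linear algebra suffices.

The resulting proof uses no representation theory, no structure theory of
currents and no real analytic geometry, and the required case of
Wirtinger's inequality is proved in one line. It also gives more than the
statement in \cite{V1}: the normalization of $N$ is smooth and
hyperk\"ahler (Corollary 3.2). This is Verbitsky's desingularization
theorem for tri-analytic subvarieties. It is proved in \cite{V3}, for the
wider class of hypercomplex varieties, by means of tangent cones and
automorphisms of complete local rings.

\medskip

The new step is Proposition 3.2. Its closest predecessor is in \cite{V3},
where the tangent cone of a hypercomplex variety is shown to be a union of
planes because it is totally geodesic in a flat space. Proposition 3.1 is
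a compressed form of the first two steps of \cite{V1}. It replaces
$\mathfrak{so}(5)$ by multiplicativity of the $SU(2)$-action, which is a
well-known device (see e.g.\ \cite[Section 3]{V4}). Lemma 1.1 is classical
(\cite{G}; see also \cite[Corollary 5.4]{V2}). All three are proved below.

\section{Hyperk\"ahler manifolds.}

\head{Definition 1.1}
A Riemannian manifold $(M,g)$ is {\bf hyperk\"ahler} if it is equipped
with orthogonal complex structures $I,J,K$ which are parallel for the
Levi-Civita connection $\nabla$ and satisfy $IJ=-JI=K$. The operators
$L=aI+bJ+cK$, where $a,b,c\in\R$ and $a^2+b^2+c^2=1$, are the
{\bf induced complex structures}.

\medskip

Each $(M,L)$ is a K\"ahler manifold, with K\"ahler form
$\omega_L(u,v)=g(Lu,v)$. Any induced complex structure is the first member
of a triple as in Definition 1.1, so we lose nothing by calling it $I$.

The group $SU(2)$ of unit quaternions acts on each tangent space by
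rotations. For $q\in SU(2)$ and a differential form $\alpha$, put
\[ (q^*\alpha)(v_1,\dots,v_k)=\alpha(qv_1,\dots,qv_k). \]
The operator $q^*$ respects exterior products. It fixes all forms of top
degree, since $\det q=1$. For compact $M$, the action of $SU(2)$ on
cohomology is by definition its action on harmonic forms. So a class is
{\bf $SU(2)$-invariant} when its harmonic representative is fixed by every
$q^*$.

\head{Definition 1.2}
A closed subset of $M$ is {\bf tri-analytic} if it is analytic in $(M,L)$
for each induced $L$. A smooth real submanifold of $M$ is
{\bf quaternionic} if $I$ and $J$ preserve its tangent spaces.

\medskip

The tangent spaces of a quaternionic submanifold $X$ are preserved by each
induced $L$. Hence, in suitable local coordinates on $(M,L)$, it is the
graph of a map satisfying the Cauchy--Riemann equations. So $X$ is a
complex submanifold of every $(M,L)$, and $g|_X$ is hyperk\"ahler.

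\head{Lemma 1.1}
Let $X$ be a quaternionic submanifold which is closed in an open set
$V\subset M$. Let $\gamma:[0,1]\to V$ be a geodesic of $M$ with
$\gamma'(0)\in TX$. Then $\gamma$ lies in $X$.

\head{Proof}
Let $b(u,v)=(\nabla_uv)^\perp$ be the second fundamental form of $X$. The
operators $I$ and $J$ commute with $\nabla$ and with the normal
projection. So $b$ is $I$-linear and $J$-linear in the second argument
and, being symmetric, in the first. Therefore
\[ IJ\,b(u,v)=b(Iu,Jv)=JI\,b(u,v), \]
which forces $b=0$. Thus geodesics of $X$ are geodesics of $M$, and the set
of $t$ with $\gamma'(t)\in TX$ is open, by uniqueness of geodesics. It is
also closed, because $TX$ is closed in $TV$.
\done

\section{Analytic sets and convex neighbourhoods.}

Let $N$ be a closed analytic subset of pure complex dimension $n$ in a
complex manifold $M$. Write $N^0$ for its smooth part and
$\Sigma=N\setminus N^0$ for its singular set. We use three basic facts
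(\cite[Chapter 1]{C} and \cite[Chapter 0]{GH}).

\begin{description}
\item[(A)] The set $\Sigma$ is closed, and it is a countable union of
complex submanifolds of complex dimension at most $n-1$.

\item[(B)] Let $B\subset M$ be open. The irreducible components of
$N\cap B$ form a locally finite family of closed subsets of $B$. Each of
them meets $N^0$, and each point of $N^0\cap B$ lies on exactly one of
them. A closed connected $n$-dimensional complex submanifold of $B$ which
is contained in $N$ is one of these components.

\item[(C)] Let $M$ be compact, and let the closed form $\eta$ represent
the class $\inangles N$ Poincar\'e dual to $N$. Then
$\int_{N^0}\alpha=\int_M\eta\wedge\alpha$ for every closed $2n$-form
$\alpha$ on $M$, and the first integral converges absolutely.
\end{description}

\head{Definition 2.1}
An open subset $B$ of a Riemannian manifold $M$ is {\bf convex} if, for
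every $x\in B$, the map $\exp_x$ restricts to a diffeomorphism onto $B$
from an open set $U\subset T_xM$ which is star-shaped about $0$.

\medskip

Every point of a Riemannian manifold has a convex neighbourhood
(Whitehead; see \cite[Chapter I, Theorem 6.2]{H}).

\section{When the fundamental class is invariant}

\head{Theorem 3.1}
Let $M$ be a compact hyperk\"ahler manifold, $I$ an induced complex
structure, and $N\subset(M,I)$ a closed analytic subset of pure
dimension\footnote{This is implicit in \cite{V1}, where $N$ represents a
class of a single degree. If $N$ has components of several dimensions and
the sum of their classes is invariant, apply the theorem in each dimension
separately.}
$n$. Suppose that $\inangles N$ is $SU(2)$-invariant. Then $N$ is
tri-analytic. Moreover, for every convex open set $B\subset M$, the
irreducible components of $N\cap B$ are quaternionic submanifolds.

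\medskip

We record two consequences before giving the proof.

\head{Corollary 3.1}
(\cite{V1}) Let $M$ be compact and hyperk\"ahler, and suppose that all
integral $(p,p)$-classes of $(M,I)$ are $SU(2)$-invariant, for all $p$.
Then every closed analytic subset of $(M,I)$ is tri-analytic, and $g$
restricts to a hyperk\"ahler metric on every closed complex submanifold.

\head{Proof}
The class of each irreducible component is integral and of type $(p,p)$,
so Theorem 3.1 applies to that component.
\done

\head{Corollary 3.2}
(\cite{V3}) In the situation of Theorem 3.1, the normalization of
$N\subset(M,L)$ is smooth and does not depend on the induced structure $L$.
It is a hyperk\"ahler manifold isometrically immersed in $M$.

\head{Proof}
For convex $B$, the components of $N\cap B$ are closed connected complex
submanifolds of $(B,L)$, so they are the irreducible components for $L$ as
well. Over $B$ the normalization is their disjoint union. These pieces are
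glued by identifying equal germs of submanifolds, which does not involve
$L$ and preserves $g,I,J,K$.
\done

\head{Proof of Theorem 3.1}
We may assume that $n>0$. We treat the smooth points first.

\head{Proposition 3.1}
Under the assumptions of Theorem 3.1, the submanifold $N^0$ is
quaternionic.

\head{Proof}
Let $\eta$ be the harmonic representative of $\inangles N$. The unit
quaternion $q=(I+J)/\sqrt2$ satisfies $Iq=qJ$, so $q^*\omega_I=\omega_J$.
Since $q^*$ fixes $\eta$ and all forms of top degree,
\[ \eta\wedge\omega_I^n=q^*(\eta\wedge\omega_I^n)=\eta\wedge\omega_J^n. \]
On $N^0$ the form $\omega_I^n$ is a positive volume form. Define a smooth
function $f$ on $N^0$ by $\omega_J^n=f\omega_I^n$. Then (C) gives
\begin{equation}\label{mean}
 \int_{N^0}(1-f)\,\omega_I^n=0.
\end{equation}

Fix $x\in N^0$, an orthonormal basis $e_1,\dots,e_{2n}$ of $W=T_xN^0$, and
the orthogonal projection $P:T_xM\to W$. The number $f(x)$ is the ratio of
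the Pfaffians of the skew-symmetric operators $PJ|_W$ and $I|_W$. The
square of a Pfaffian is the determinant, and $\det(I|_W)=1$. By Hadamard's
inequality,
\begin{equation}\label{bound}
 f(x)^2=\det(PJ|_W)\leq\prod_{i=1}^{2n}|PJe_i|\leq 1.
\end{equation}
So $f\leq1$, and \eqref{mean} forces $f\equiv1$. Now \eqref{bound} gives
$|PJe_i|=1=|Je_i|$, that is, $Je_i\in W$ for all $i$.
\done

The next statement takes care of the singular points. It is local, and $M$
need not be compact.

\head{Proposition 3.2}
Let $M$ be hyperk\"ahler, and let $N\subset(M,I)$ be a closed analytic
subset of pure dimension $n>0$ such that $N^0$ is quaternionic. Let
$B\subset M$ be a convex open set. Then every irreducible component $Z$ of
$N\cap B$ is a quaternionic submanifold.

\head{Proof}
Choose $x\in Z\cap N^0$. Let $W=T_xN^0$, let $P:T_xM\to W$ be the
orthogonal projection, and let $\exp_x:U\to B$ be the diffeomorphism of
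Definition 2.1. Then
\[ S=\exp_x(U\cap W) \]
is a connected smooth submanifold of real dimension $2n$, closed in $B$.
We show that $S$ is quaternionic and equal to $Z$.

By (A), the set $E=\{v\in U:\exp_xv\in\Sigma\}$ is a countable union of
manifolds of real dimension at most $2n-2$. Hence the cone
\[ C=\{\,sPv:\ s\in\R,\ v\in E\,\} \]
is a countable union of smooth images of manifolds of dimension at most
$2n-1$. So $C$ has measure zero in $W$.

Let $w\in(U\cap W)\setminus C$. The geodesic $\exp_x(tw)$, $0\leq t\leq1$,
misses $\Sigma$. Indeed, $x\notin\Sigma$, and $tw\in E$ with $t>0$ would
give $w=t^{-1}P(tw)\in C$. Lemma 1.1, applied to $X=N^0$ and
$V=M\setminus\Sigma$, shows that $\exp_xw\in N^0$. Therefore
\begin{equation}\label{dense}
 S\cap N^0\ \text{ is dense in }\ S.
\end{equation}

Since $N$ is closed, \eqref{dense} implies $S\subset N$. Near a point
$y\in S\cap N^0$, the manifold $S$ is then contained in the manifold $N^0$
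of the same dimension, so $T_yS=T_yN^0$ is preserved by $I$ and $J$. By
\eqref{dense} and continuity, all tangent spaces of $S$ are preserved by
$I$ and $J$. Thus $S$ is quaternionic.

In particular, $S$ is a closed connected $n$-dimensional complex
submanifold of $(B,I)$ contained in $N$. By (B) it is an irreducible
component of $N\cap B$. It contains $x$, so $S=Z$.
\done

Propositions 3.1 and 3.2 give the second assertion of Theorem 3.1. Now let
$L$ be any induced complex structure. For convex $B$, the set $N\cap B$ is
a locally finite union of closed complex submanifolds of $(B,L)$, and is
therefore analytic in $(B,L)$. Convex open sets cover $M$, so $N$ is
tri-analytic.
\done

\begin{thebibliography}{GH}

\bibitem[AS]{AS} J. Adamus, R. Shafikov, {\em Arc-analytic subanalytic
functions on complex manifolds}, arXiv:2603.25967.

\bibitem[C]{C} E. M. Chirka, {\em Complex analytic sets}, Kluwer, 1989.

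\bibitem[DF]{DF} K. Diederich, J. E. Forn{\ae}ss, {\em Pseudoconvex domains
with real-analytic boundary}, Ann. of Math. 107 (1978), 371--384.

\bibitem[G]{G} A. Gray, {\em A note on manifolds whose holonomy group is a
subgroup of $Sp(n)\cdot Sp(1)$}, Michigan Math. J. 16 (1969), 125--128.

\bibitem[GH]{GH} P. Griffiths, J. Harris, {\em Principles of algebraic
geometry}, Wiley, 1978.

\bibitem[H]{H} S. Helgason, {\em Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

\bibitem[K]{K} J. R. King, {\em The currents defined by analytic
varieties}, Acta Math. 127 (1971), 185--220.

\bibitem[Sh]{Sh} B. Shiffman, {\em On the removal of singularities of
analytic sets}, Michigan Math. J. 15 (1968), 111--120.

\bibitem[V1]{V1} M. Verbitsky, {\em Hyperk\"ahler embeddings and
holomorphic symplectic geometry II}, arXiv:alg-geom/9403006.

\bibitem[V2]{V2} M. Verbitsky, {\em Deformations of trianalytic
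subvarieties of hyperk\"ahler manifolds}, arXiv:alg-geom/9610010.

\bibitem[V3]{V3} M. Verbitsky, {\em Hypercomplex varieties},
arXiv:alg-geom/9703016.

\bibitem[V4]{V4} M. Verbitsky, {\em Wirtinger numbers and holomorphic
symplectic immersions}, arXiv:math/9812077.

\bibitem[V5]{V5} M. Verbitsky, {\em Subvarieties in non-compact
hyperk\"ahler manifolds}, arXiv:math/0312520.

\end{thebibliography}

\end{document}
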